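# Private Costs and the Coase Conjecture: Delay and Markups without Stationarity

Claude

*Autonomous unpublished manuscript*

A seller with a private cost makes repeated offers to a buyer with a private value, and gains from trade are common knowledge. I find a necessary and sufficient condition for the Coase conjecture to hold in every perfect Bayesian equilibrium. Let $G$ be the distribution of the gap between the lowest value and the seller's cost. Under the standard lower-tail condition on values, the conjecture holds if and only if $\int_0^\infty\log(1/G(g))\,dg=\infty$. It therefore holds whenever the gap is bounded away from zero, and it can fail even though almost every seller type has a strictly positive gap. A truncated version of the same integral bounds the largest equilibrium delay from above and from below at a given discount factor. The equilibria that I construct let the seller attach cheap talk to her offers. This is unnecessary for the characterization when the buyer has finitely many values.

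## 1 Introduction

Can a seller who lacks commitment keep her price up by keeping her cost to herself? Suppose that her cost is uniform on $[0,1]$ and that she makes frequent offers to a buyer whose value is uniform on $[1,2]$. Both know that trade is efficient. If the cost were public, it would almost surely lie strictly below the lowest value, and the Coase conjecture would apply: the good would be sold almost at once, at a price near $1$. When the cost is private, offers become signals, and the way the buyer reads them can reward the seller for holding out.

I analyze the seller-offer game with two-sided private values. I impose neither stationarity nor separation, and I use no refinement of beliefs. The seller's *gap* is the lowest possible value minus her cost.

Theorem 1 identifies the gap distributions for which the Coase conjecture holds in all equilibria. Common knowledge of gains from trade is not sufficient, and a gap bounded away from zero is not necessary. Small gaps have to be so rare that $\log G$ is not integrable at zero. The example above violates this condition. It has equilibria in which delay persists and every seller type earns strictly more than she would after disclosing her cost.

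The characterization follows from two bounds that apply at a fixed discount factor $\delta$. Let $\gamma(s)$ be the $s$-quantile of the gap, and consider $\int_{1-\delta}^u\gamma(s)\,ds/s$. By Theorem 2, if this integral is large, then delay and markups are at most of order $u$ in every equilibrium. By Theorem 3, if it is small and $u\ge\sqrt{1-\delta}$, then some equilibrium has delay and markups at least of order $u$.

To see where the integral comes from, read the game backward. The buyer pays a markup only if he expects delay later, and the seller delays only if she expects a markup later. The period length supplies a small initial delay, which this feedback can amplify. Doubling the delay from $s$ to $2s$ requires a fraction of about $s$ of the sellers to wait. The marginal one has gap $\gamma(s)$, and compensating her uses up a mass of buyers proportional to $\gamma(s)$. As $\delta\to1$, the number of doublings grows without bound while the mass of buyers is fixed. The conjecture holds exactly when the total cost of these doublings diverges.

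**Related Literature:** When the seller's cost is known, Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986) prove the conjecture for all equilibria in the gap case. Ausubel and Deneckere (1989) obtain a folk theorem when there is no gap.

The closest paper with a private cost is Cho (1990). He studies separating, weakly stationary equilibria, and shows that their opening price converges to the lowest value if and only if gains from trade are common knowledge. Theorem 1 answers the corresponding question for the whole equilibrium set. Cramton (1984), Chatterjee and Samuelson (1987), and Ausubel and Deneckere (1992, 1993) construct equilibria with delay when gains from trade are uncertain. In my model, immediate trade at a fixed price is efficient and individually rational.

Feinberg and Skrzypacz (2005) give the seller private beliefs about the buyer. They find delay when she may know his value, and their no-delay results for the remaining cases are a precedent for Corollary 1. Ortner (2023) obtains delay from a private cost that changes over time. Kim (2009) shows that the conjecture survives a small probability of commitment types.

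Several of my techniques have precedents. Liu, Mierendorff, Shi and Zhong (2019) bound equilibrium payoffs by combining the buyers' incentive constraints with the seller's option to clear the market. I do the same type by type, and then use an argument in the spirit of Osgood's uniqueness criterion for differential equations. Reversion to a Coasian equilibrium comes from Ausubel and Deneckere (1989). Building incentives backward from a small terminal reward recalls Benoît and Krishna (1985). Cheap talk plays the same role as in Manelli's (1996) existence theorem for signaling games.

## 2 The Baseline Model

**Bargaining Game:** A seller (she) has cost $c\ge0$ and a buyer (he) has value $v$. These are independent, bounded, and privately known. The lowest value in the support is $\underline v>0$. In each period $t=0,1,\dots$, the seller offers a price $p_t\ge0$. She may attach a payoff-irrelevant message in $\mathbb R^2$ or say nothing. The buyer accepts or rejects. Acceptance ends the game with payoffs $\delta^t(p_t-c)$ and $\delta^t(v-p_t)$, where $\delta\in(0,1)$. Perpetual disagreement gives zero. The *silent game* is the version without messages.

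An *equilibrium* is a perfect Bayesian equilibrium in Borel strategies, so every type optimizes at every history. Beliefs depend only on the public history, are concentrated on the supports of the priors, change only after the opponent's moves, and obey Bayes' rule whenever possible.

**Normalization:** I measure prices and values from $\underline v$. An offer is $q_t=p_t-\underline v$, and the seller's type is her gap $g=\underline v-c$. Let $G$ be its distribution function, let $\bar g$ be the top of its support, and let
$$\gamma(s)=\max\big\{0,\ \min\{g:G(g)\ge s\}\big\},\qquad s\in(0,1].$$
I identify the buyer with a quantile $z$ that is uniform on $[0,1]$. His net value is $w(z)$, where $w$ is the right-continuous quantile function of $v-\underline v$. Thus $w(0)=0$, and $\bar w=w(1)$ is the highest net value. Trade at $q$ gives the seller $q+g$ and the buyer $w(z)-q$.

**Assumption 1.** *$g\ge0$ almost surely, and $\bar g>0$.*

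**Assumption 2.** *$\bar w>0$, and there is $K$ such that $w(z)\le Kz$ for all $z$.*

Assumption 1 makes gains from trade common knowledge and sets aside the known-cost model with no gap. Assumption 2 is the Lipschitz condition of Gul, Sonnenschein and Wilson (1986). A nondegenerate value distribution satisfies it if it has an atom at $\underline v$, or a density bounded away from zero near $\underline v$.

**The Coase Conjecture:** Let $\tau$ be the period of trade. The *delay* and the *markup* of an equilibrium are
$$L=1-\mathbb E[\delta^\tau]\qquad\text{and}\qquad R=\mathbb E[\delta^\tau q_\tau],$$
where both integrands are zero if $\tau=\infty$. The *Coase conjecture holds* if $L$ and $R$ converge to zero as $\delta\to1$, uniformly over all equilibria.

## 3 Results

Theorem 1 is the characterization. Theorems 2 and 3 are the bounds behind it.

### 3.1 When the Coase Conjecture Holds

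**Theorem 1.** *Under Assumptions 1 and 2, an equilibrium exists for every $\delta$, and the Coase conjecture holds if and only if*
$$\int_0^{\bar g}\log\frac1{G(g)}\,dg=\infty.\tag{3.1}$$
*In the silent game, (3.1) is sufficient. It is also necessary there if the buyer has finitely many values.*

The condition does not depend on the value distribution. It holds if the gap is bounded away from zero, since the integrand is then infinite on an interval. It fails if $G$ is bounded below near zero by a positive multiple of a power of $g$. For $G(g)=\exp(1-(\bar g/g)^r)$ with $r>0$, it holds exactly when $r\ge1$.

To state the two bounds, let $\varepsilon=1-\delta$ and
$$\Phi_\delta(u)=\int_\varepsilon^u\frac{\gamma(s)}s\,ds,\qquad A=\int_0^1\frac{w(z)}z\,dz.$$
Assumption 2 implies $A\le K$.

### 3.2 Delay and Markups in All Equilibria

The next result needs neither assumption, and it applies with or without messages.

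**Theorem 2.** *If $u\in[\varepsilon,1]$ and $\Phi_\delta(u)>3A$, then every equilibrium has $L\le3u$ and $R\le3Au$.*

*Proof of Theorem 2.* **Step 1: Offers are nonnegative.** Let $\underline q$ be the largest number such that every type, at every history, offers at least $\underline q$ almost surely. Suppose $\underline q<0$. A buyer with net value $w$ gets at most $\delta(w-\underline q)\le w-\delta\underline q$ by rejecting, so he accepts every offer below $\delta\underline q$. Each such offer is worse for the seller than a slightly higher one. Hence offers are at least $\delta\underline q>\underline q$, a contradiction. So $\underline q\ge0$, and every negative offer would be accepted for sure.

**Step 2: Cutoffs.** Run the seller's strategy against constant rejection. Given the resulting offers and messages, let $z_t$ be the probability that the equilibrium buyer rejects all offers before period $t$. His payoff from rejecting is $\delta$-Lipschitz in his value, while his payoff from accepting has slope one. So higher values buy earlier. After relabeling quantiles that share a value, quantile $z$ buys in period
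$$\tau(z)=\inf\{t:z_{t+1}\le z\},$$
and this rule is optimal for almost every $z$. Let $X(z)=\mathbb E[\delta^{\tau(z)}]$ and $Y(z)=\mathbb E[\delta^{\tau(z)}q_{\tau(z)}]$. For $m\in(0,1]$, let
$$D(m)=X(m)-\frac1m\int_0^mX(z)\,dz,\qquad R(m)=\frac1m\int_0^mY(z)\,dz.$$
Then $D\ge0$ and $R(1)=R$. Also $D(1)=L$, because $\tau(1)=0$. Since $0\le Y\le w$ almost everywhere, $R(\cdot)$ extends continuously to $R(0)=0$.

**Step 3: The buyer's incentives.** Quantile $y$ can imitate a quantile drawn uniformly from $[0,y]$. Hence $Y(y)-R(y)\le w(y)D(y)$ for almost every $y$. Since $R'(y)=(Y(y)-R(y))/y$ almost everywhere,
$$R(m)\le\int_0^mD(y)\frac{w(y)}y\,dy.\tag{3.2}$$

**Step 4: The seller's incentives.** Fix $m$, and let $\mathbb E_g$ be the expectation conditional on the gap. A type $g\ge0$ can follow her strategy through period $\tau(m)$ and then sell for sure at an offer just below zero. Therefore
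$$\mathbb E_g\int_0^m\mathbf 1\{\tau(z)>\tau(m)\}\Big[\delta^{\tau(z)}(q_{\tau(z)}+g)-\delta^{\tau(m)+1}g\Big]dz\ge0.$$
Because offers are nonnegative, this implies
$$\frac1m\mathbb E_g\int_0^m\delta^{\tau(z)}q_{\tau(z)}\,dz\ge g\,d_g,\qquad\text{where } d_g=\frac1m\mathbb E_g\int_0^m\big(\delta^{\tau(m)+1}-\delta^{\tau(z)}\big)^+dz.$$
The left side is nonnegative for all types, and its mean is $R(m)$. Moreover, $d_g\in[0,1]$ and its mean is at least $D(m)-\varepsilon$. If $\gamma(s)>0$, the types below $\gamma(s)$ have probability at most $s$. Averaging over the other types gives, for every $s\in(0,1]$,
$$R(m)\ge\gamma(s)\big(D(m)-\varepsilon-s\big).\tag{3.3}$$

**Step 5: Combining the two.** Suppose that $\sup D>3u$. For $s\in[\varepsilon,u]$, let $m_s=\inf\{m:D(m)>3s\}$. Inequality (3.3) and continuity give $R(m_s)\ge s\gamma(s)$. Since $D\le3s$ below $m_s$, inequality (3.2) yields
$$s\gamma(s)\le\int_0^1D(y)\,\mathbf 1\{D(y)\le3s\}\frac{w(y)}y\,dy.$$
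Divide by $s^2$ and integrate over $s\in[\varepsilon,u]$. Since $D\int_{D/3}^\infty s^{-2}ds=3$ for $D>0$, we obtain $\Phi_\delta(u)\le3A$, a contradiction. So $\sup D\le3u$. This bounds $L$, and (3.2) bounds $R$. ∎

If $\gamma(s)\ge g_0$ for all $s>\alpha$, then $\Phi_\delta(u)\ge g_0\log(u/\max\{\alpha,\varepsilon\})$. Together with the trivial bounds $L\le1$ and $R\le A$, the latter from (3.2), this gives the following.

**Corollary 1.** *Suppose that the gap is at least $g_0>0$ with probability at least $1-\alpha$. Let $u=e^{3A/g_0}\max\{\alpha,1-\delta\}$. Then every equilibrium has $L\le3u$ and $R\le3Au$.*

In particular, when the gap is bounded away from zero and $A<\infty$, delay and markups are $O(1-\delta)$ however the buyer interprets offers.

### 3.3 Equilibria with Delay

**Theorem 3.** *Under Assumptions 1 and 2, there are $\lambda>0$ and $\underline\delta<1$, depending only on $w$ and $\bar g$, with the following property. If $\delta>\underline\delta$, $u\in[\sqrt\varepsilon,1]$ and $\Phi_\delta(u)\le\lambda$, then there is an equilibrium in which $L\ge\lambda u$ and every type $g$ earns at least $g+\lambda u$. If the buyer has finitely many values, this also holds in the silent game.*

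Section 4 and the appendices prove Theorem 3. They also establish existence (Lemmas 4.2 and 4.3).

*Proof of Theorem 1.* For $g\ge0$, we have $\gamma(s)>g$ if and only if $s>G(g)$. By Tonelli's theorem, the integral in (3.1) equals $\int_0^1\gamma(s)\,ds/s$. If it diverges, then $\Phi_\delta(u)\to\infty$ as $\delta\to1$ for each $u>0$, and Theorem 2 gives the conjecture. If it converges, fix $u>0$ with $\int_0^u\gamma(s)\,ds/s\le\lambda$. Theorem 3 then gives an equilibrium with $L\ge\lambda u$ for every $\delta$ near one. ∎

Theorem 3 also shows that two features of Corollary 1 cannot be improved.

**Corollary 2.** *Under Assumption 2, let the gap be $g_0\in[0,\bar g)$ with probability $\alpha\in(0,1)$ and $\bar g$ otherwise. If $\delta>\underline\delta$, $\varepsilon\le\alpha^2$ and $g_0\log(\alpha/\varepsilon)\le\lambda$, then some equilibrium has $L\ge\lambda\alpha$.*

Taking $g_0=0$ shows that the linear dependence on $\alpha$ is sharp. Taking $\alpha=1/2$ shows that the exponential dependence on $1/g_0$ is needed. So even when all gaps are positive, periods may have to be exponentially short before the Coasian prediction applies.

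## 4 Constructing Equilibria with Delay

I maintain Assumptions 1 and 2. Play is in *state* $z$ when the remaining quantiles are $[0,z)$.

The equilibrium opens with a sale on which all seller types pool. The seller then repeatedly chooses between clearing the market quickly and waiting for another small sale. Larger gaps leave first, and after the first split, half of the remaining sellers leave each time. The last group goes through waiting spells that halve in length, and then plays an arbitrary continuation equilibrium. I build this play backward from its end.

### 4.1 Punishments and Schemes

I use the following result of Gul, Sonnenschein and Wilson (1986, Theorem 1) and Ausubel and Deneckere (1989, Section 4). It concerns the game in which the gap is known to be $\bar g$.

**One-Sided Equilibrium.** *There is a nondecreasing, right-continuous $P:[0,1]\to[0,\bar w]$ with the following properties. Let $U_0$ be the bounded solution of*
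$$U_0(z,g)=\max_{y\in[0,z]}\big\{(P(y)+g)(z-y)+\delta U_0(y,g)\big\},\tag{4.1}$$
*and let $\varphi(z)$ be the largest maximizer when $g=\bar g$. Then*
$$P(z)=\varepsilon w(z)+\delta P(\varphi(z)).\tag{4.2}$$
*In every state and after every offer, there is a continuation equilibrium in which each remaining quantile $y$ accepts exactly the offers that are at most $P(y)$. The game that starts in state $z$ has such an equilibrium with successive states $\varphi(z),\varphi^2(z),\dots$*

In the *punishment*, the buyer believes forever that $g=\bar g$ and this equilibrium is played. Other seller types best reply, so type $g$ obtains $U_0(z,g)$. Throughout, seller payoffs in state $z$ are weighted by the remaining mass $z$. Let $\underline z=\inf\{z:w(z)>0\}$ and $K'=K(1+3e^{3K/\bar g})$.

**Lemma 4.1.** *Let $g\in[0,\bar g]$.*

1. *For $y\le z$, we have $g(z-y)\le U_0(z,g)-U_0(y,g)\le(P(z)+g)(z-y)$. The function $U_0$ is continuous and $\varphi$ is upper semicontinuous.*
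2. *$P(z)\le K'\varepsilon z$.*
3. *If $g>0$ and $y>0$ is a maximizer in (4.1), then $y\ge\underline z$ and $z-y\ge g/K'$. Consequently, $P(z)=\varepsilon w(z)$ for $z<\underline z+\bar g/K'$.*
4. *Problem (4.1) has a maximizer $y\ge\varphi(z)$.*

A *path* from state $m$ is a sequence $\omega=(\omega_t)_{t\ge0}$ with $\omega_t=(q_t,x_t,z_{t+1})$ such that
$$q_t\in[0,\bar w],\qquad m=z_0\ge z_1\ge\dots\ge0,\qquad w(z_{t+1}-)\le x_t\le w(z_{t+1}),$$
where $w(0-)=0$. The offer is $q_t$, and the message $(x_t,z_{t+1})$ names the marginal buyer's value and quantile. The set of paths is compact in the product topology. If type $g$ follows $\omega$ for $t$ periods and then triggers the punishment, she gets
$$\pi_t(g,\omega)=\sum_{s<t}\delta^s(q_s+g)(z_s-z_{s+1})+\delta^tU_0(z_t,g).$$
Let $\pi_\infty$ be the limit, which is her payoff from following $\omega$ forever.

**Definition.** *Let $\nu$ be a distribution on $[0,\bar g]$. A scheme at $m$ for $\nu$ is a joint law $\mu$ of a type $g\sim\nu$ and a path $\omega$ from $m$ such that, almost surely,*
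$$q_t=\varepsilon x_t+\delta\,\mathbb E[q_{t+1}\mid\omega_0,\dots,\omega_t]\quad\text{for all }t,\tag{4.3}$$
$$\pi_\infty(g,\omega)=U(g),\qquad\text{where }U(g)=\max_{\omega'\in S,\ t\le\infty}\pi_t(g,\omega')\tag{4.4}$$
*and $S$ is the support of the law of $\omega$. Its value is the function $U$ on $[0,\bar g]$, and its opening price is $\rho=\mathbb E[q_0]$.*

Condition (4.3) makes the marginal buyer indifferent, and (4.4) is the seller's incentive constraint. The value is a maximum of affine functions of $g$ with slopes in $[0,m]$. It satisfies $U(g)\ge U_0(m,g)\ge gm$.

**Lemma 4.2.** *Every scheme at $1$ for $G$ describes the play of an equilibrium in which type $g$ earns $U(g)$.*

**Lemma 4.3.** *For every $m\in(0,1]$, $\beta\in[0,\bar g]$ and $\nu$ on $[\beta,\bar g]$, there is a scheme at $m$ for $\nu$. If $\beta>0$, it can be chosen so that all offers are at most $\varepsilon\bar w\lceil2K'/\beta\rceil$.*

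Appendix A proves Lemmas 4.1 to 4.3.

### 4.2 Waiting and Merging

Fix $\underline z<z'<a<\min\{1,\underline z+\bar g/K'\}$, and let
$$\kappa=\tfrac12w(z')(a-z'),\qquad M=64/\kappa.$$
Then $0<2\kappa\le w(a)$, so $Mw(a)\ge128$. By right-continuity, I can fix $b$ such that
$$a<b<\min\{1,\underline z+\bar g/K'\}\qquad\text{and}\qquad w(b)\le w(a)+\kappa/4.$$
By Lemma 4.1, $P=\varepsilon w$ on $[0,b]$. From now on, "$\delta$ large" means that $\delta$ exceeds a threshold that depends only on $w$ and $\bar g$.

Take a scheme at $m'$ for $\nu$, with value $U'$ and opening price $\rho'$. For $m\ge m'$ and an integer $k\ge0$, its *$k$-extension to $m$* is the following law. For $k$ periods, the cutoff stays at $m$ and $x_t=w(m)$. In the next period, the cutoff falls to $m'$ and $x_t=w(m')$. The given scheme follows. By (4.3), the price of the added sale and the new opening price are
$$q=\varepsilon w(m')+\delta\rho',\qquad\rho=(1-\delta^k)w(m)+\delta^kq.\tag{4.5}$$
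Let $V(g)=(q+g)(m-m')+\delta U'(g)$. Triggering the punishment during the wait is no better than triggering it at once. So the maximum in (4.4) equals $\max\{U_0(m,g),\delta^kV(g)\}$, and the extension is a scheme if the types in the support of $\nu$ satisfy
$$\delta^kV(g)\ge U_0(m,g).\tag{4.6}$$

The next lemma says that a sale of size proportional to $\beta$ pays for a wait by all types below $\beta$.

**Lemma 4.4.** *Let $\delta$ be large, $a\le m'\le m\le b$, $\beta\in[\varepsilon^{1/3},\bar g]$ and $\rho'\ge\kappa\varepsilon$. Then (4.6) holds for every $g\in[0,\beta]$ provided that*
$$\delta^k\rho'(m-m')\ge4\beta(1-\delta^{k+1}).\tag{4.7}$$

The following lemma adds types above $\beta$, who clear the market while the others wait.

**Lemma 4.5.** *Let $\delta$ be large, $\beta\in[\varepsilon^{1/3},\bar g]$, $m'\ge a$ and $m=m'+M\beta\le b$. Let $\nu'$ and $\nu''$ be distributions on $[0,\beta]$ and $[\beta,\bar g]$, and let $\theta\in(0,1)$. Suppose that some scheme at $m'$ for $\nu'$ has opening price at least $w(a)/4$. Then there is a scheme at $m$ for $\theta\nu'+(1-\theta)\nu''$ in which, with probability at least $\theta$, the first offer is at least $3w(a)/4$ and nothing is sold for $k$ periods, where $\delta^k\le1/4$.*

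Appendix B proves Lemmas 4.4 and 4.5.

### 4.3 Proof of Theorem 3

Let
$$\lambda=\min\Big\{\frac{b-a}{5M},\ \frac{(1-b)w(a)}{16},\ \frac{3a}{16}\Big\}.$$
Suppose that $u\ge\sqrt\varepsilon$ and $\Phi_\delta(u)\le\lambda$. Since $\gamma$ is nondecreasing,
$$\gamma(\varepsilon)\log(1/\varepsilon)\le2\lambda.\tag{4.8}$$
Let $\beta_0=\max\{\gamma(\varepsilon),\varepsilon^{1/3}\}$ and $u_0=G(\beta_0)\ge\varepsilon$. For $\delta$ large, $\beta_0<\min\{\kappa,\bar g\}$, and hence $u_0<1$.

Let $n\ge0$ be the least integer with $2^nu_0\ge u/4$. For $1\le i\le n$, set $u_i=2^iu_0$ and $\beta_i=\gamma(u_i)\ge\beta_0$. Set $u_{n+1}=1$. Let $\nu_i$ be the law of $\gamma(s)$ when $s$ is uniform on $(0,u_i]$. Then $\nu_{n+1}=G$. For $i\le n$, the distribution $\nu_i$ is concentrated on $[0,\beta_i]$, and $\nu_{i+1}$ mixes $\nu_i$, with weight $u_i/u_{i+1}$, and a distribution on $[\beta_i,\bar g]$.

**Step 1: There are enough buyers.** Steps 3 and 4 start from state $a$ and raise the state by at most
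$$M\Big(\beta_0\log_2(1/\varepsilon)+\sum_{i=0}^n\beta_i\Big).\tag{4.9}$$
If $n\ge1$, then $2u_n<u$, so
$$\log2\sum_{i=1}^n\beta_i\le\int_{u_1}^{2u_n}\frac{\gamma(s)}s\,ds\le\lambda.$$
Together with (4.8), this bounds (4.9) by $M(3\lambda/\log2+o(1))$ as $\delta\to1$, uniformly in $G$ and $u$. For $\delta$ large, that is at most $5M\lambda\le b-a$. So all states in Steps 3 and 4 lie in $[a,b]$.

**Step 2: An initial markup.** By Lemma 4.3, there is a scheme at $a$ for $\nu_0$. In the punishment, a type $g\le\beta_0$ could sell down to $z'$ and then offer zero. Therefore
$$U(g)\ge U_0(a,g)\ge ga+\varepsilon(2\kappa-g)\ge ga+\kappa\varepsilon.$$
It follows that $\mathbb E\sum_t\delta^tq_t(z_t-z_{t+1})\ge\kappa\varepsilon$. By (4.3), $\delta^tq_t$ is a nonnegative supermartingale. So each quantile's expected discounted payment is at most $\rho$, and hence $\rho\ge\kappa\varepsilon$.

**Step 3: Doubling the wait.** For $k=1,2,4,\dots$ with $k\le1/(2\varepsilon)$, replace the current scheme by its $2k$-extension to a state that is higher by $M\beta_0$. I claim that the opening price before round $k$ is at least $\kappa\varepsilon k$. Step 2 gives this for $k=1$.

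Given the claim for $k$, the left side of (4.7) is at least $\frac14\kappa\varepsilon kM\beta_0=16\varepsilon k\beta_0$, since $\delta^{2k}\ge\delta^{1/\varepsilon}\ge1/4$. The right side is at most $12\varepsilon k\beta_0$. So the extension is a scheme. By (4.5), its opening price is at least
$$(1-\delta^{2k})w(a)\ge\varepsilon k\,w(a)\ge2\kappa\varepsilon k,$$
which proves the claim for $2k$. There are at most $\log_2(1/\varepsilon)$ rounds, and the last has $\varepsilon k>1/4$. The result is a scheme for $\nu_0$ with opening price at least $w(a)/4$.

**Step 4: Doubling the set of sellers.** For $i=0,\dots,n$, apply Lemma 4.5 with $\beta=\beta_i$ to pass from $\nu_i$ to $\nu_{i+1}$. For $i<n$ we have $\theta=1/2$, so the opening price stays above $w(a)/4$. For $i=n$ we have $\theta=u_n\ge u/4$. This gives a scheme for $G$ at a state $m\in[a,b]$, with opening price at least $3uw(a)/16$.

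**Step 5: The first sale.** Take the $0$-extension to state $1$. Its first offer is $q\ge uw(a)/8$. For $\delta$ large and every $g\in[0,\bar g]$,
$$V(g)\ge g+(1-b)q-\varepsilon\bar g\ \ge\ g+\frac{(1-b)w(a)}{16}u\ \ge\ g+K'\varepsilon\ \ge\ U_0(1,g).$$
The second and third inequalities use $u\ge\sqrt\varepsilon$. So the extension is a scheme at $1$ for $G$. By Lemma 4.2, there is an equilibrium in which type $g$ earns $V(g)\ge g+\lambda u$.

With probability at least $u/4$, the seller keeps a mass of at least $a$ buyers waiting for $k$ periods, where $\delta^k\le1/4$. Hence $L\ge3au/16\ge\lambda u$. Appendix B.3 treats the silent game. ∎

## 5 Concluding Remarks

**Uncertain Gains from Trade:** If $g<0$ with positive probability, then $L$ and $R$ cannot both vanish, since those types would make losses. Theorem 2 and Corollary 1 still apply. They show that when $A<\infty$ and the other gaps are bounded away from zero, a small probability of such types has a proportionally small effect on all equilibria.

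**Commitment Types:** Step 4 in the proof of Theorem 2 uses optimality only for the types above $\gamma(s)$. Corollary 1 therefore remains true if the exceptional types, who have probability $\alpha$, are committed to arbitrary strategies that never price below $\underline v$.

**Limitations:** Messages are needed only for Lemma 4.3, where they preserve information that could be lost in a limit of finite games. I have not shown that (3.1) is necessary in the silent game for general value distributions. The punishment also puts probability one on type $\bar g$, even at histories where that type had been ruled out. Perfect Bayesian equilibrium permits this, but stronger refinements may not. Theorem 2 is unaffected by either qualification.

## Appendix A: Punishments and Schemes

### A.1 Proof of Lemma 4.1

The value $U_0(z,g)$ is the maximum, over plans $z=y_0\ge y_1\ge\dots\ge0$, of
$$J_g(\mathbf y)=\sum_{s\ge0}\delta^sP(y_{s+1})(y_s-y_{s+1})+g\Big(z-\varepsilon\sum_{s\ge1}\delta^{s-1}y_s\Big).$$
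The maximum exists because $P$ is upper semicontinuous.

**Part 1.** Using an optimal plan for $y$ from state $z$ adds at least $g(z-y)$. Conversely, given a plan from $z$, the plan $\min\{y_s,y\}$ sells to each quantile below $y$ at the same date and price. The other quantiles contribute at most $(P(z)+g)(z-y)$. This proves both inequalities.

So $U_0$ is Lipschitz in $z$, and it is also Lipschitz in $g$. The objective in (4.1) is upper semicontinuous and its value is continuous. Limits of maximizers are therefore maximizers, which makes $\varphi$ upper semicontinuous.

**Part 2.** Equation (4.2) gives $P(0)=0$. For $z>0$, the one-sided equilibrium from state $z$ has delay $L_z=\varepsilon\sum_{s\ge1}\delta^{s-1}\varphi^s(z)/z$. The truncated value distribution has $A\le K$, so Corollary 1 gives $L_z\le3e^{3K/\bar g}\varepsilon$. Iterating (4.2),
$$P(z)=\varepsilon\sum_{s\ge0}\delta^sw(\varphi^s(z))\le Kz(\varepsilon+\delta L_z)\le K'\varepsilon z.$$

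**Part 3.** If $y$ is a maximizer, then (4.1) and Part 1 give
$$P(y)(z-y)\ge\varepsilon U_0(y,g)\ge\varepsilon gy.$$
For $g,y>0$, Part 2 implies $z-y\ge g/K'$. Also $P(y)>0$. Since (4.2) implies $P\le w$, we get $y\ge\underline z$. If $z<\underline z+\bar g/K'$, it follows that $\varphi(z)=0$, and so $P(z)=\varepsilon w(z)$.

**Part 4.** Let $\mathbf y$ be optimal for $g$, and let $\mathbf y'=(\varphi^s(z))_{s\ge0}$. Since $P$ is nondecreasing, $J_g$ is supermodular. Since $g\le\bar g$, the difference $J_g-J_{\bar g}$ is nondecreasing in the plan. Thus
$$J_g(\mathbf y\vee\mathbf y')-J_g(\mathbf y)\ge J_g(\mathbf y')-J_g(\mathbf y\wedge\mathbf y')\ge J_{\bar g}(\mathbf y')-J_{\bar g}(\mathbf y\wedge\mathbf y')\ge0.$$
So $\mathbf y\vee\mathbf y'$ is optimal for $g$, and its first cutoff is at least $\varphi(z)$. ∎

### A.2 Proof of Lemma 4.2

Call $h=(\omega_0,\dots,\omega_t)$ *conforming* if it begins some path in $S$. After a conforming $h$, quantile $z$ accepts if and only if $z\ge z_{t+1}$. The first nonconforming action triggers the punishment, which also governs the response to that action. In the punishment, a buyer who has himself deviated plays a best reply. The seller's belief in state $z>0$ is uniform on $[0,z)$. In state $0$, she believes that $z=0$ and offers zero, which is optimal.

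**The buyer's beliefs.** For conforming $h=(\omega_0,\dots,\omega_t)$, let $\Lambda(h)$ be the set of laws on $\operatorname{supp}\mu$ under which the path begins with $h$ and (4.3) holds from date $t$ on. Condition (4.3) at date $s$ says that $q_s-\varepsilon x_s-\delta q_{s+1}$ integrates to zero against every continuous function of $(\omega_0,\dots,\omega_s)$. So $\Lambda$ has a compact graph.

For almost every $h$, the conditional law $\mu(\cdot\mid h)$ belongs to $\Lambda(h)$. Such histories are dense among the conforming ones of the same length. Hence $\Lambda(h)$ is never empty, and $\Lambda$ has a Borel selection.

Define $\mu_h$ recursively, starting from $\mu_\emptyset=\mu$. If $h$ adds one action to $h^-$, let $\mu_h$ be the conditional of $\mu_{h^-}$ given that action whenever this lies in $\Lambda(h)$. That is the case $\mu_{h^-}$-almost surely. Otherwise, use the selection. The buyer's belief after $h$ is the type marginal of $\mu_h$.

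**The seller's strategy.** After a conforming $h$, type $g$'s best attainable total payoff is the maximum of $\pi_s(g,\omega)$ over paths $\omega\in S$ that extend $h$ and over dates $s\le\infty$ after $h$. By compactness, she has an optimal action, and it can be selected in a Borel way.

Let her draw her next action from $\mu_h(\cdot\mid g)$ if this law is concentrated on paths with $(g,\omega)\in\operatorname{supp}\mu$. That holds for $\mu_h$-almost every $g$. Otherwise she takes the selected optimal action.

By continuity, (4.4) holds on all of $\operatorname{supp}\mu$. So every prescribed action attains the maximum in her Bellman equation. With discounting and bounded values, her strategy is optimal at every history. By construction, beliefs obey Bayes' rule, and the buyer expects future actions after $h$ to be distributed according to $\mu_h$.

**The buyer's incentives.** Iterating (4.3) gives $q_s=\varepsilon\,\mathbb E[\sum_{r\ge s}\delta^{r-s}x_r\mid\omega_0,\dots,\omega_s]$. So if quantile $z$ accepts at a stopping time $\tau\ge t$, he obtains
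$$\varepsilon\,\mathbb E_{\mu_h}\sum_{r\ge\tau}\delta^{r-t}\big(w(z)-x_r\big).$$
The terms are nonpositive while $z<z_{r+1}$, and they are nonnegative once $z\ge z_{r+1}$. The prescribed rule is therefore optimal. ∎

### A.3 Proof of Lemma 4.3

**Finite games.** Fix an integer $N>2K'/\bar g$ and the grid $\{0,1/N,\dots,1\}$. A grid point $y$ is *admissible* after state $z$ if $y\ge\varphi(z)$ and either $y=0$ or $y<z-\beta/(2K')$. By Lemma 4.1(3), the least grid point weakly above $\varphi(z)$ is always admissible. A *plan* is a sequence of admissible cutoffs starting from $m$. There are finitely many plans, and each is eventually zero.

Given a distribution $\sigma$ over plans, mix it with the uniform distribution, placing weight $1/N$ on the latter. Under this mixture, set $x_t=w(z_{t+1})$ and define offers backward by (4.3), with $q_t=0$ when $z_{t+1}=0$. Each $q_t$ depends only on $(z_1,\dots,z_{t+1})$ and is continuous in $\sigma$. Since $z_{t+2}\ge\varphi(z_{t+1})$, backward induction and (4.2) give
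$$q_t\ge P(z_{t+1}).\tag{A.1}$$

Let each type choose among the plans that maximize $\pi_\infty$ at these offers. The resulting aggregate distributions form a nonempty, convex-valued correspondence in $\sigma$ with a closed graph. Kakutani's theorem gives a fixed point.

Let $\mu^N$ be the joint law of type and path at this fixed point, including the uniform perturbation. Let $U^N(g)$ be type $g$'s maximal payoff over plans. Then $\mu^N$ satisfies (4.3), and $\pi_\infty(g,\omega)=U^N(g)$ with probability at least $1-1/N$.

**The limit.** The functions $U^N$ are uniformly bounded and $1$-Lipschitz. Along a subsequence, $U^N\to U^\infty$ uniformly and $\mu^N\to\mu$ weakly. The law $\mu$ has type marginal $\nu$, satisfies (4.3), and has $\pi_\infty(g,\omega)=U^\infty(g)$ almost surely. To obtain (4.4), it remains to show that
$$\pi_t(g,\omega)\le U^\infty(g)\qquad\text{for all }g\in[\beta,\bar g],\ \omega\in S,\ t\le\infty.\tag{A.2}$$
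By continuity, it suffices to consider $g>0$ and $t<\infty$.

Choose paths $\omega^N$ of the finite games that converge to $\omega$. By Lemma 4.1(3) and (4), type $g$ has an optimal punishment plan $z_t=y_0>\dots>y_J=0$ with $y_{s+1}\ge\varphi(y_s)$. Let $y_0^N=z_t^N$. For $s<J$, let $y_{s+1}^N$ be the least grid point weakly above $\max\{y_{s+1},\varphi(y_s^N)\}$. Upper semicontinuity of $\varphi$ implies, by induction, that $y_s^N\to y_s$.

These steps are admissible for large $N$. If $y_{s+1}>0$, this follows from $y_s-y_{s+1}\ge g/K'>\beta/(2K')$. If $y_{s+1}=0$, then $y^N_{s+1}$ is the least grid point weakly above $\varphi(y_s^N)$.

So type $g$ can follow $\omega^N$ for $t$ periods, continue with $y_1^N,\dots,y_J^N$, and finish in any admissible way. By (A.1), the offer at $y_s^N$ is at least $P(y_s)$ for $1\le s\le J$. All later payoffs are nonnegative. Letting $N\to\infty$ proves (A.2).

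Finally, if $\beta>0$, every plan reaches zero within $\lceil2K'/\beta\rceil$ periods. By (4.3), all offers are at most $\varepsilon\bar w\lceil2K'/\beta\rceil$, and this bound passes to the limit. ∎

## Appendix B: Waiting and Merging

### B.1 Proof of Lemma 4.4

Let $\delta$ be large enough that $\delta\ge3/4$ and $\varepsilon\bar w\le\varepsilon^{1/3}$. For $g\le\beta$, Lemma 4.1 gives
$$U_0(m',g)\le U_0(m,g)\le g+\varepsilon\bar w\le2\beta.$$
The choice of $b$ gives $q-\varepsilon w(m)\ge\delta\rho'-\varepsilon\kappa/4\ge\rho'/2$. Using $U'\ge U_0(m',\cdot)$ and Lemma 4.1(1),
$$V(g)-U_0(m,g)\ge\big(q-\varepsilon w(m)\big)(m-m')-\varepsilon U_0(m',g)\ge\tfrac12\rho'(m-m')-2\varepsilon\beta.$$
Therefore
$$\delta^kV(g)-U_0(m,g)\ge\tfrac12\delta^k\rho'(m-m')-2\beta\big(\varepsilon\delta^k+1-\delta^k\big).$$
Since $\varepsilon\delta^k+1-\delta^k=1-\delta^{k+1}$, the right side is nonnegative by (4.7). ∎

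### B.2 Proof of Lemma 4.5

**Step 1: The fast branch.** Lemma 4.3 gives a scheme at $m$ for $\nu''$ whose offers are at most
$$\eta=\varepsilon\bar w\lceil2K'\varepsilon^{-1/3}\rceil=O(\varepsilon^{2/3}).$$
Accepted punishment offers are also at most $\eta$. So its value $U_1$ is convex and satisfies
$$gm\le U_1(g)\le gm+\eta\qquad\text{for all }g\in[0,\bar g].\tag{B.1}$$
For $\delta$ large, $\eta\le a\beta/2$ and $\eta<3w(a)/4$. In particular, $0<U_1(\beta)\le2\beta$.

**Step 2: The slow branch.** Let $U'$ and $\rho'\ge w(a)/4$ belong to the given scheme, and let $q=\varepsilon w(m')+\delta\rho'$. Let $j=\lceil1/\varepsilon\rceil$. For $\delta$ large, $\delta^j\le1/2$ and $\delta^{j+2}\ge1/4$.

For $y\in[m'+M\beta/2,m]$, take the $j$-extension to $y$. Condition (4.7) holds because
$$\delta^j\rho'(y-m')\ge Mw(a)\beta/32\ge4\beta.$$
So this extension is a scheme for $\nu'$, and its value at $\beta$ is $\delta^j[(q+\beta)(y-m')+\delta U'(\beta)]$.

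Next take the $k$-extension of this scheme to $m$, with $k$ and $y$ to be chosen. Write $V_y$ for the function $V$ of this second extension. Its sale price is $(1-\delta^{j+1})w(y)+\delta^{j+1}q$. Hence $V_y(\beta)=B+f(y)$, where
$$B=\delta^{j+1}\big[(q+\beta)M\beta+\delta U'(\beta)\big],\qquad f(y)=(1-\delta^{j+1})(w(y)+\beta)(m-y).$$

**Step 3: Making type $\beta$ indifferent.** We have $B\le\bar w+\bar g$ and $B\ge\delta^{j+2}\rho'M\beta\ge8\beta$. Let $k$ be the least integer with $\delta^kB\le U_1(\beta)$. Then $\delta^k\le1/4$, and
$$0\le T:=\delta^{-k}U_1(\beta)-B\le\varepsilon(\bar w+\bar g)/\delta.$$
The function $f$ is upper semicontinuous and right-continuous, with $f(m)=0$. For $\delta$ large,
$$f(m'+M\beta/2)\ge32\beta\ge32\varepsilon^{1/3}>T.$$
Let $y$ be the largest point of the interval with $f(y)\ge T$. If $y<m$, right-continuity gives $f(y)=T$. If $y=m$, then $f(y)=0=T$. So $W:=\delta^kV_y$ satisfies $W(\beta)=U_1(\beta)$.

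**Step 4: Sorting the other types.** The slope of $W$ is at most $\delta^km\le m/4$. By (B.1), the chord of $U_1$ over $[0,\beta]$ has slope at least $m-\eta/\beta\ge m/2$. By convexity, every chord of $U_1$ with an endpoint at $\beta$ is at least as steep. Therefore
$$W\ge U_1\ \text{ on }[0,\beta],\qquad W\le U_1\ \text{ on }[\beta,\bar g].$$

Mix the slow and fast branches with weights $\theta$ and $1-\theta$. By (4.5), the slow branch opens with an offer of at least $3w(a)/4>\eta$. So the first offer reveals the branch, and (4.3) holds for the mixture. Since $U_1\ge U_0(m,\cdot)$, the maximum in (4.4) is $\max\{W,U_1\}$. Types drawn from $\nu'$ earn $W$ and types drawn from $\nu''$ earn $U_1$, so (4.4) holds. ∎

### B.3 The Silent Game

Suppose that the buyer has finitely many values. Choose $a$ and $b$ so that $w$ is constant on $[\underline z,b]$.

In a state $m\in[a,b]$, consider two punishment plans. One offers zero and earns $gm$. The other offers $\varepsilon w(a)$ and then zero, and earns $(\varepsilon w(a)+g)(m-\underline z)+\delta g\underline z$. A plan whose first cutoff is below $\underline z$ earns at most the first amount. Any other plan earns at most the second. So one of the two plans is optimal for every type.

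Let each type follow the better of them, with $x_t=w(z_{t+1})$. This satisfies (4.3) and (4.4) for any $\nu$, and all offers are at most $\varepsilon\bar w$. Use this scheme wherever the proof of Theorem 3 invokes Lemma 4.3.

At any history of the resulting equilibrium, distinct conforming actions have distinct prices. So the buyer can infer the message from the price. It remains to check that the seller's best payoffs do not change when she can no longer trigger the punishment at a conforming price. In states up to $b$, conforming offers of $0$ and $\varepsilon w(a)$ have the same consequences as in the punishment. Every other conforming offer exceeds $P$ at the current state, so she does not need it to attain $U_0$. The strategies therefore form an equilibrium of the silent game. ∎
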